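\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,thmtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Corollary]{corollary}
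\declaretheorem[sibling=theorem,style=definition,name=Definition]{definition}
\declaretheorem[sibling=theorem,style=remark,name=Remark]{remark}
\numberwithin{equation}{section}

\title{Brunn's concavity theorem for Laguerre partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the concavity theorems of Brunn and Pr\'ekopa from a single hyperplane section to a Laguerre partition with any number of cells. The area of the section is replaced by a weighted graph Laplacian on the interfaces. For a convex body in $\R^d$, $d\geq2$, we prove that its positive eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ make
\[
  (\lambda_1\cdots\lambda_k)^{\frac{1}{k(d-1)}}
\]
a concave function of the weights, through all changes of combinatorial type. For a log-concave density, these products are log-concave. It follows that the largest equilibrium prices of a random assignment market with independent, identically distributed, log-concave valuation vectors have a log-concave joint density.
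\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Throughout, $d$ and $m$ are positive integers, $I=\{0,1,\ldots,m\}$, and $\cH^k$ is the Hausdorff measure of dimension $k$. By a \emph{log-concave density} we mean an upper semicontinuous log-concave function $\rho:\R^d\to[0,\infty)$ with $0<\int\rho<\infty$. For a unit vector $u$, consider the section function
\[
  s(t)=\int_{\{\ip{x}{u}=t\}}\rho\,d\cH^{d-1}.
\]
If $d\geq2$ and $\rho$ is the indicator of a convex body, Brunn's theorem says that $s^{1/(d-1)}$ is concave on its support; see \cite[Sec. 7.1]{Sch14}. Pr\'ekopa \cite{Pre73} proved that $s$ is log-concave for every log-concave density. Related concavity theorems hold for the first Dirichlet eigenvalue \cite{BL76}, for capacity \cite{Bor83}, and for other variational functionals \cite{Col05}.

A hyperplane cuts space into two cells. The corresponding object with $m+1$ cells is a Laguerre partition, or power diagram. Fix distinct sites $y_0,\ldots,y_m\in\R^d$. A weight vector $w\in\R^I$ determines the cells and their masses
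\[
  C_i(w)=\{x\in\R^d:\ip{x}{y_i}-w_i\geq\ip{x}{y_j}-w_j\text{ for all }j\in I\},
  \quad
  \mu_i(w)=\int_{C_i(w)}\rho\,dx.
\]
These partitions solve the semi-discrete optimal transport problem \cite{AHA98}, and the masses are the market shares in models of discrete choice \cite{CN91}. Each $\mu_i$ is log-concave by Pr\'ekopa's theorem. We work on the convex set
\[
  \cW_\rho=\{w\in\R^I:\mu_i(w)>0\text{ for all }i\in I\}.
\]
The interfaces define conductances and a graph Laplacian $\sL(w)$ by
\begin{equation}\label{eq:laplacian}
  c_{ij}(w)=\frac{1}{\abs{y_i-y_j}}\int_{C_i(w)\cap C_j(w)}\rho\,d\cH^{d-1},
  \quad
  \ip{\sL(w)a}{a}=\sum_{i<j}c_{ij}(w)(a_i-a_j)^2.
\end{equation}
Just as $s$ is the derivative of the mass of a half-space, $-\sL$ is the derivative of the mass vector $(\mu_i)_{i\in I}$; it is the matrix inverted in Newton's method for semi-discrete transport \cite{KMT19}. Write $0=\lambda_0<\lambda_1\leq\cdots\leq\lambda_m$ for the eigenvalues of $\sL(w)$, where $w\in\cW_\rho$. By the matrix-tree theorem, the Jacobian of the mass map is
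\begin{equation}\label{eq:tree-polynomial}
  \tau(w):=\sum_{\mathfrak{T}}\prod_{\{i,j\}\in\mathfrak{T}}c_{ij}(w)=\frac{\lambda_1\cdots\lambda_m}{m+1},
\end{equation}
where $\mathfrak{T}$ runs over the spanning trees of the complete graph on $I$.

The problem considered here is whether the theorems of Brunn and Pr\'ekopa survive for more than two cells. Is the Jacobian $\tau$ log-concave, and is the spectral gap $\lambda_1$? Applying the classical theorems to each interface does not decide this. The Jacobian is a sum over trees, and edges appear and disappear as $w$ moves. Indeed, the trace of $\sL$ and its largest eigenvalue need not even be quasi-concave; see \autoref{rem:examples}. We have not seen the question recorded as a conjecture, and we know of no earlier answer.

\begin{theorem}\label{thm:main}
Let $\rho$ be a log-concave density on $\R^d$ and let $1\leq k\leq m$.
\begin{enumerate}[(i)]
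\item The product $\lambda_1\cdots\lambda_k$ is log-concave on $\cW_\rho$. In particular, the spectral gap $\lambda_1$ and the Jacobian $\tau$ are log-concave.
\item If $d\geq2$ and $\rho$ is the indicator of a convex body, then
\[
  (\lambda_1\cdots\lambda_k)^{\frac{1}{k(d-1)}}
\]
is concave on $\cW_\rho$. The exponent is optimal for all $d$, $m$, and $k$.
\end{enumerate}
\end{theorem}

For $m=1$ we have $\lambda_1=2c_{01}$, and the two parts are the theorems of Pr\'ekopa and Brunn. The proof also shows that all effective resistances of the network are log-convex in $w$; see \autoref{cor:resistance}.

On the line, every order statistic of a log-concave sample has a log-concave density. \autoref{thm:main} extends this fact to assignment problems. Let $X_1,\ldots,X_M$ be independent points with a common probability density $\rho$. For nonnegative integers $\nu=(\nu_i)_{i\in I}$ with sum $M$, let $\mathfrak{S}(\nu)$ be the set of maps $\sigma:\{1,\ldots,M\}\to I$ taking each value $i$ exactly $\nu_i$ times, and put
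\[
  W(\nu)=\max_{\sigma\in\mathfrak{S}(\nu)}\sum_{b=1}^M\ip{X_b}{y_{\sigma(b)}}.
\]
We write $\mathbf{e}_i$ for coordinate vectors.

\begin{theorem}\label{thm:order-statistics}
Suppose that $\rho$ is a log-concave probability density, $\nu_0\geq0$, and $\nu_1,\ldots,\nu_m\geq1$. Then the random vector $p\in\R^m$ given by
\[
  p_i=W(\nu)-W(\nu-\mathbf{e}_i+\mathbf{e}_0)\quad(1\leq i\leq m)
\]
has a log-concave density.
\end{theorem}

When $d=m=1$, $y_0=0$, and $y_1=1$, the variable $p_1$ is the $\nu_1$th largest sample point. In general, $p$ is a dual solution of the assignment problem. In a market with unit-demand buyers it is the largest equilibrium price vector; see \autoref{cor:prices}.

We outline the proof of \autoref{thm:main} when $\rho$ is the indicator of a polytope. The general case follows by approximation and by adding variables. We lift the partition to a polytope in $\R^{d+1}$ whose lower facets lie over the cells and whose top facet is at height $T$. Then $-\sL$ is a block of the Hessian of its volume. Along a line of weights, $\sL''$ is therefore a fourth derivative of volume, which the degree-two Hodge--Riemann relation controls as long as the combinatorial type is fixed. The resulting bound involves the inverse of the whole Hessian. Letting $T\to\infty$ removes the contribution of the vertical facets and leaves
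\begin{equation}\label{eq:outline}
  \sL''\preceq\frac{d-2}{d-1}\,\sL'\sL^{-1}\sL'
\end{equation}
on the vectors with zero sum. At a change of type, $\sL'$ jumps, and the jump is negative semidefinite. Both properties pass to the Gram determinants of $\sL^{-1}$ and yield concavity.

The Hodge--Riemann relations for simple polytopes are due to McMullen \cite{McM93} and Timorin \cite{Tim99}. Van Handel \cite{vH23} used the relation in degree two to disprove a conjecture of Fedotov; see also Zeng \cite{Zen26} for inequalities between intersection numbers derived from these relations. Izmestiev \cite{Izm10} determined the regularity and the kernel of the volume Hessian. From Hu and Ivaki \cite{HI26} we use the midpoint inequality for this Hessian, which gives the sign of the jumps, and the device of correcting a degree-two class to a primitive one.

Inequality \eqref{eq:outline} is an analogue of the curvature inequalities for Hodge metrics of Griffiths \cite{Gri70} and Berndtsson \cite{Ber09}. In the plane, the sign of the jumps is close in spirit to Rippa's theorem on Delaunay triangulations \cite{Rip90}. Spanning trees are a familiar tool in the assignment problem \cite{CSS26}, and Mordant \cite{Mor26} used the matrix-tree theorem to compute an exact density for the dual variables of a random cost matrix. The formula in \autoref{prop:density} is of the same kind; the new assertion in \autoref{thm:order-statistics} is its log-concavity.

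\section{Laguerre partitions and the interface network}
\label{sec:network}

This section records the elementary properties of $\cW_\rho$ and $\sL$. We attach a conductance to every subspace of zero-sum vectors and show that it is stable under approximation of the density.

Let $\Omega^\circ$ be the interior of $\{\rho>0\}$, a nonempty open convex set. We use the standard bound $\rho(x)\leq Ce^{-c\abs{x}}$, valid for some $C,c>0$. Put
\[
  \ell_i(x)=\ip{x}{y_i}-w_i,\quad
  H_{ij}(w)=\{\ell_i=\ell_j\},\quad
  \cE=\Bigl\{a\in\R^I:\sum_{i\in I}a_i=0\Bigr\}.
\]
A hyperplane that meets $\Omega^\circ$ intersects $\partial\Omega^\circ$ in the relative boundary of a convex set. This intersection is therefore $\cH^{d-1}$-null.

\begin{lemma}\label{lem:domain}
The set $\cW_\rho$ is open and convex. For $w\in\cW_\rho$, every hyperplane $H_{ij}(w)$ meets $\Omega^\circ$, and $\sL(w)$ is positive definite on $\cE$.
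\end{lemma}

\begin{proof}
We have $\mu_i(w)>0$ exactly when some $x_i\in\Omega^\circ$ satisfies $\ell_i(x_i)>\ell_j(x_i)$ for all $j\neq i$. These inequalities are strict and linear in $(x_i,w)$. Hence $\cW_\rho$ is open and convex. For $w\in\cW_\rho$, the segment $[x_i,x_j]\subseteq\Omega^\circ$ crosses $H_{ij}(w)$.

After a small perturbation of its endpoints, this segment avoids all sets $C_l\cap C_{l'}$ of dimension less than $d-1$. Whenever it passes from $C_l$ to $C_{l'}$, the convex set $C_l\cap C_{l'}$ has dimension $d-1$ and meets $\Omega^\circ$, so $c_{ll'}>0$. Thus the graph of positive conductances is connected, and $\ker\sL(w)=\R\one$.
\end{proof}

From now on, $\sR(w)$ denotes the inverse of $\sL(w)$ on $\cE$.

\begin{definition}[Conductance of a subspace]
Let $\cY\subseteq\cE$ be a nonzero subspace and $\Pi:\cE\to\cY$ the orthogonal projection. For $w\in\cW_\rho$, set
\[
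  \sG_\cY(w)=\Pi\sR(w)\Pi^*,\quad
  \kappa_\cY(w)=\frac{1}{\det\sG_\cY(w)}.
\]
\end{definition}

By eigenvalue interlacing, $\det\sG_\cY$ is at most the product of the $\dim\cY$ largest eigenvalues of $\sR$. Equality holds for a span of corresponding eigenvectors. Therefore,
\begin{equation}\label{eq:minimum}
  \lambda_1\cdots\lambda_k=\min_{\dim\cY=k}\kappa_\cY.
\end{equation}

\begin{lemma}\label{lem:approximation}
Let $\rho_q$ be log-concave densities with a common bound $Ce^{-c\abs{x}}$, and suppose that $\rho_q\to\rho$ pointwise outside $\partial\Omega^\circ$. If $w\in\cW_\rho$, then $w\in\cW_{\rho_q}$ for all large $q$, and the conductances $\kappa_\cY(w)$ of $\rho_q$ converge to those of $\rho$.
\end{lemma}

\begin{proof}
The masses converge by dominated convergence. By \autoref{lem:domain}, $H_{ij}(w)\cap\partial\Omega^\circ$ is $\cH^{d-1}$-null. Hence dominated convergence also applies to every $c_{ij}(w)$. The matrices $\sL(w)$ converge, and the limit is invertible on $\cE$.
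\end{proof}

\section{The support Hessian and the Hodge--Riemann relation}
\label{sec:support-Hessian}

Here we state the known results on volumes of polytopes that enter the proof. We then derive a lower bound for mixed fourth derivatives of volume.

\subsection{Support derivatives and walls}

Let $n\geq2$. Fix finitely many nonzero vectors $(v_j)_{j\in J}$ that have distinct directions and positively span $\R^n$. For $h\in\R^J$, write
\[
  P(h)=\{x\in\R^n:\ip{x}{v_j}\leq h_j\text{ for all }j\in J\},\quad
  V(h)=\Vol(P(h)).
\]
Let $\cU$ consist of those $h$ for which $P(h)$ has nonempty interior and every inequality defines a facet $F_j$. Translations of $P(h)$ correspond to the subspace
\[
  \cT=\{(\ip{x}{v_j})_{j\in J}:x\in\R^n\}.
\]
The references below use unit normals and place the origin inside the polytope. A diagonal rescaling of $h$ and a translation reduce our setting to theirs.

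\begin{theorem}\label{thm:known}
The following statements hold.
\begin{enumerate}[(i)]
\item The set $\cU$ is open, and $V\in C^2(\cU)$. For $i\neq j$,
\[
  \frac{\partial^2V}{\partial h_i\partial h_j}=\frac{\cH^{n-2}(F_i\cap F_j)}{\abs{v_i\wedge v_j}}
\]
if $F_i\cap F_j$ has dimension $n-2$, and the derivative is zero otherwise.
\item For every $h\in\cU$, the kernel of $D^2V(h)$ is $\cT$.
\item There is a finite set of nonzero linear forms on $\R^J$, called \emph{wall forms}, with the following property. Let $\mathfrak{C}$ be a connected component of the set where no wall form vanishes. The polytopes $P(h)$ with $h\in\mathfrak{C}\cap\cU$ are simple and have the same normal fan. On $\mathfrak{C}\cap\cU$, the function $V$ agrees with a homogeneous polynomial of degree $n$, the volume polynomial of that fan.
\end{enumerate}
\end{theorem}

For (i) and (ii), see \cite{Izm10} or \cite[Lem. 8.2, Prop. 8.5, Thms. 8.6 and 8.13]{HI26}. For (iii), see \cite[Thm. 2.1.1]{Tim99} and \cite[Sec. 8.1]{HI26}.

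\begin{theorem}[{Hu--Ivaki \cite[Thm. 8.14]{HI26}}]\label{thm:midpoint}
If $h\in\cU$ and $z,\xi\in\R^J$, then
\[
  \liminf_{t\to0^+}\frac1t\bigl(D^2V(h+tz)+D^2V(h-tz)-2D^2V(h)\bigr)[\xi,\xi]\geq0.
\]
\end{theorem}

\subsection{A mixed fourth-derivative bound}

Let $\partial_z$ denote differentiation in the constant direction $z\in\R^J$.

\begin{theorem}[{McMullen \cite[Thm. 8.2]{McM93}, Timorin \cite[Thm. 5.1.1]{Tim99}}]\label{thm:HR}
Let $n\geq4$, let $h\in\cU$ be such that $P(h)$ is simple, and let $\widehat{V}$ be the volume polynomial of its normal fan. If $\Gamma$ is a homogeneous second-order differential operator with constant real coefficients and $\Gamma\partial_h^{n-3}\widehat{V}=0$, then
\[
  \Gamma^2\partial_h^{n-4}\widehat{V}\geq0.
\]
\end{theorem}

The next lemma is a version with two directions of the computation in \cite[Lem. 7.5]{HI26}.

\begin{lemma}\label{lem:fourth-derivative}
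Let $n\geq4$, and suppose that no wall form vanishes at $h\in\cU$. If $z,\xi,\zeta\in\R^J$ satisfy
\begin{equation}\label{eq:zeta}
  D^2V(h)[\zeta,\cdot\,]=D^3V(h)[z,\xi,\cdot\,],
\end{equation}
then
\[
  D^4V(h)[z,z,\xi,\xi]\geq\frac{n-3}{n-2}\,D^2V(h)[\zeta,\zeta].
\]
\end{lemma}

\begin{proof}
Near $h$ we have $V=\widehat{V}$. Homogeneity gives
\[
  \partial_{a_1}\cdots\partial_{a_l}\partial_h^{n-l}\widehat{V}=(n-l)!\,D^lV(h)[a_1,\ldots,a_l]
  \quad(0\leq l\leq n).
\]
Set $\Gamma=\partial_z\partial_\xi-\frac{1}{n-2}\partial_h\partial_\zeta$. The polynomial $\Gamma\partial_h^{n-3}\widehat{V}$ is a linear form. Its derivative in a direction $a$ is
\[
  (n-3)!\bigl(D^3V(h)[z,\xi,a]-D^2V(h)[\zeta,a]\bigr)=0.
\]
Hence \autoref{thm:HR} applies. Dividing its conclusion by $(n-4)!$, we obtain
\[
  0\leq D^4V(h)[z,z,\xi,\xi]-\frac{2(n-3)}{n-2}D^3V(h)[z,\xi,\zeta]+\frac{n-3}{n-2}D^2V(h)[\zeta,\zeta].
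\]
By \eqref{eq:zeta}, $D^3V(h)[z,\xi,\zeta]=D^2V(h)[\zeta,\zeta]$, and the claim follows.
\end{proof}

\section{The lifted polytope and the second variation}
\label{sec:lift}

In this section, $d\geq2$ and $\rho$ is the indicator of a polytope. We realize $-\sL$ as a block of a support Hessian in dimension $n=d+1$. We then send the top facet to infinity and prove \eqref{eq:outline} away from the walls.

\subsection{The lift}

Fix the facet normals $u_1,\ldots,u_r$ of the polytope, and write
\[
  \Omega(b)=\{x\in\R^d:\ip{x}{u_\alpha}\leq b_\alpha\text{ for }1\leq\alpha\leq r\},\quad
  A(b)=\Vol(\Omega(b)).
\]
Call $(w,b)$ \emph{admissible} if $\Omega(b)$ has nonempty interior, each of its inequalities defines a facet, and every cell $C_i(w)$ meets $\Omega(b)$ in positive volume. The admissible pairs form an open set. Denote the Laplacian \eqref{eq:laplacian} for the indicator of $\Omega(b)$ by $\sL(w,b)$.

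We apply \autoref{sec:support-Hessian} to the normals $(y_i,-1)$, $(u_\alpha,0)$, and $(0,1)$ in $\R^{d+1}$. The support vector $h=(w,b,T)$ gives the polytope
\[
  P(w,b,T)=\{(x,s):x\in\Omega(b),\ \max_{i\in I}\ell_i(x)\leq s\leq T\}.
\]
If $(w,b)$ is admissible and $T>\max_{\Omega(b)}\max_i\ell_i$, then $h\in\cU$, and near $h$,
\begin{equation}\label{eq:lifted-volume}
  V(w,b,T)=TA(b)-\Phi(w,b),\quad
  \Phi(w,b)=\int_{\Omega(b)}\max_{i\in I}\ell_i\,dx.
\end{equation}

\begin{lemma}\label{lem:lift}
At these points, $D_w^2V=-\sL(w,b)$. In particular, $\sL$ is continuous on the set of admissible pairs.
\end{lemma}

\begin{proof}
Let $i\neq j$ belong to $I$, and put $v_i=(y_i,-1)$. The vectors $y_i$ and $y_j$ have the same orthogonal projection $\bar{y}$ onto $(y_i-y_j)^\perp$. The face $F_i\cap F_j$ is the graph of $\ell_i$ over $C_i\cap C_j\cap\Omega(b)$. Hence
\[
  \cH^{d-1}(F_i\cap F_j)=\sqrt{1+\abs{\bar{y}}^2}\,\cH^{d-1}(C_i\cap C_j\cap\Omega(b)).
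\]
Also, $\abs{v_i\wedge v_j}=\abs{y_i-y_j}\sqrt{1+\abs{\bar{y}}^2}$. By \autoref{thm:known}(i), $\partial_{w_i}\partial_{w_j}V=c_{ij}$. Finally, \eqref{eq:lifted-volume} gives $V(w+t\one,b,T)=V(w,b,T)+tA(b)$, so the rows of $D_w^2V$ sum to zero.
\end{proof}

Call an admissible pair $(w,b)$ \emph{regular} if it annihilates none of the wall forms that are independent of $T$. Regular pairs are dense among admissible pairs. On a compact set of pairs, the remaining wall forms are nonzero once $T$ is large. Thus, at a regular pair, $V$ is polynomial near $(w,b,T)$ for all large $T$. By \eqref{eq:lifted-volume}, $A=\partial_TV$ and $\Phi$ are then polynomial near $(w,b)$.

\subsection{The second variation at a regular pair}

\begin{proposition}\label{prop:second-variation}
Let $(w,b)$ be regular and $z\in\R^I$. Let primes denote derivatives of $t\mapsto\sL(w+tz,b)$ at zero. Then, on $\cE$,
\[
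  \sL''\preceq\frac{d-2}{d-1}\,\sL'\sR\sL'.
\]
\end{proposition}

\begin{proof}
Fix $\xi\in\cE$, and regard $z$ and $\xi$ as support directions with zero $b$- and $T$-components. Put $h_T=(w,b,T)$. For large $T$, \autoref{lem:lift} gives
\begin{equation}\label{eq:fourth-is-second}
  D^4V(h_T)[z,z,\xi,\xi]=-\ip{\sL''\xi}{\xi}.
\end{equation}
If $d=2$, then $V$ is locally a cubic polynomial and $\sL''=0$. Assume that $d\geq3$.

Choose a complement $\mathcal{B}\subseteq\R^r$ of the translation space $\{(\ip{x}{u_\alpha})_\alpha:x\in\R^d\}$ of $\Omega(b)$, and set
\[
  \cZ=\cE\times\mathcal{B}\times\R.
\]
The elements of $\cT$ have the form $\bigl((\ip{x}{y_i}-s)_i,(\ip{x}{u_\alpha})_\alpha,s\bigr)$. If such an element lies in $\cZ$, its second component forces $x=0$, and its first component then forces $s=0$. A dimension count shows that $\cZ$ is a complement of $\cT$.

Let $H_T$ and $g$ be the restrictions of $D^2V(h_T)$ and $D^3V(h_T)[z,\xi,\cdot\,]$ to $\cZ$. By \eqref{eq:lifted-volume}, for $e=(a,\beta,\theta)\in\cZ$,
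\begin{align*}
  H_T[e,e]&=T\,D^2A[\beta,\beta]+2\theta\,DA[\beta]-D^2\Phi[(a,\beta),(a,\beta)],\\
  g[e]&=-D^3\Phi[z,\xi,(a,\beta)].
\end{align*}
The derivatives of $A$ and $\Phi$ are evaluated at $(w,b)$ and do not depend on $T$. Rescale $\cZ$ by
\[
  S_T(a,\beta,\theta)=(a,T^{-1/2}\beta,T^{1/2}\theta).
\]
Since $D_w^2\Phi=\sL$, as $T\to\infty$ we have
\begin{equation}\label{eq:rescaled-limit}
\begin{aligned}
  H_T[S_Te,S_Te]&\to-\ip{\sL a}{a}+D^2A[\beta,\beta]+2\theta\,DA[\beta],\\
  g[S_Te]&\to-\ip{\sL'\xi}{a}.
\end{aligned}
\end{equation}

We claim that the limiting quadratic form is nondegenerate. It is block diagonal, and its first block is $-\sL$ on $\cE$. Suppose that $(\beta,\theta)$ belongs to the kernel of the second block. Then $DA[\beta]=0$, and the linear form $D^2A[\beta,\cdot\,]+\theta\,DA$ vanishes on $\mathcal{B}$. This form also vanishes on translations, so it is zero on $\R^r$. Evaluating it at $b$ and using Euler's identity, we find
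\[
  0=(d-1)DA[\beta]+\theta\,d\,A(b)=\theta\,d\,A(b).
\]
Thus $\theta=0$ and $\beta\in\ker D^2A$. By \autoref{thm:known}(ii) applied to $\Omega(b)$, $\beta$ is a translation. Hence $\beta=0$, which proves the claim.

For large $T$, there is therefore a unique $\zeta_T\in\cZ$ with $H_T[\zeta_T,\cdot\,]=g$. By \eqref{eq:rescaled-limit} and continuity of matrix inversion,
\[
  S_T^{-1}\zeta_T\to(\sR\sL'\xi,0,0),\quad
  H_T[\zeta_T,\zeta_T]=g[\zeta_T]\to-\ip{\sL'\xi}{\sR\sL'\xi}.
\]
Both sides of \eqref{eq:zeta} vanish on $\cT$, because volume is translation invariant. Consequently, $\zeta_T$ satisfies \eqref{eq:zeta} on the whole support space. Apply \autoref{lem:fourth-derivative} with $n=d+1$, use \eqref{eq:fourth-is-second}, and let $T\to\infty$. We obtain
\[
  -\ip{\sL''\xi}{\xi}\geq-\frac{d-2}{d-1}\ip{\sL'\xi}{\sR\sL'\xi}.\qedhere
\]
\end{proof}

\section{Wall crossing and concavity of the conductances}
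\label{sec:concavity}

We now combine the second variation with the sign of the jumps at the walls. This proves concavity for polytopes. Two approximation steps then give the result for convex bodies and for log-concave densities.

\subsection{A matrix criterion}

\begin{lemma}\label{lem:matrix}
Let $t\mapsto\sL(t)$, $0\leq t\leq1$, be a continuous family of positive definite operators on $\cE$ that is polynomial on each interval of a finite subdivision. Put $\sR=\sL^{-1}$, and let $\gamma>0$. Suppose that
\[
  \sL''\preceq(1-\gamma)\sL'\sR\sL'
\]
inside each interval and that $\sL'(t^+)\preceq\sL'(t^-)$ at every interior subdivision point. Then $\kappa_\cY^{\gamma/k}$ is concave on $[0,1]$ for every $k$-dimensional subspace $\cY\subseteq\cE$.
\end{lemma}

\begin{proof}
Inside an interval, $\sR'=-\sR\sL'\sR$ and
\[
  \sR''=2\sR\sL'\sR\sL'\sR-\sR\sL''\sR\succeq(1+\gamma)\sR'\sL\sR'.
\]
Write $\sG=\Pi\sR\Pi^*$. The operator $\sR^{1/2}\Pi^*\sG^{-1}\Pi\sR^{1/2}$ is an orthogonal projection. Hence $\Pi^*\sG^{-1}\Pi\preceq\sL$, and
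\[
  \sG''\succeq(1+\gamma)\Pi\sR'\sL\sR'\Pi^*\succeq(1+\gamma)\sG'\sG^{-1}\sG'.
\]
Set $f=\log\det\sG$ and $N=\sG^{-1/2}\sG'\sG^{-1/2}$. Then $f'=\tr N$. By the Cauchy--Schwarz inequality,
\[
  f''=\tr(\sG^{-1}\sG'')-\tr N^2\geq\gamma\tr N^2\geq\frac{\gamma}{k}(f')^2.
\]
This says that $\kappa_\cY^{\gamma/k}=e^{-\gamma f/k}$ has nonpositive second derivative.

At a subdivision point,
\[
  \sR'(t^+)-\sR'(t^-)=-\sR\bigl(\sL'(t^+)-\sL'(t^-)\bigr)\sR\succeq0.
\]
Therefore $f'(t^+)\geq f'(t^-)$, and the derivative of $e^{-\gamma f/k}$ does not jump upward. The function is concave on $[0,1]$.
\end{proof}

\subsection{The concavity theorem}

\begin{theorem}\label{thm:subspace}
Let $\cY\subseteq\cE$ have dimension $k\geq1$. For every log-concave density $\rho$, the function $\kappa_\cY$ is log-concave on $\cW_\rho$. If $d\geq2$ and $\rho$ is the indicator of a convex body, then $\kappa_\cY^{1/(k(d-1))}$ is concave on $\cW_\rho$.
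\end{theorem}

\begin{proof}
Fix $w^0,w^1\in\cW_\rho$, and write $z=w^1-w^0$ and $w^t=w^0+tz$.

Suppose first that $d\geq2$, $\rho$ is the indicator of a polytope $\Omega(b)$, and $(w^0,b)$ is regular. A wall form that is independent of $T$ vanishes at no more than one point of the segment $(w^t,b)$. Choose $T$ so large that $h^t=(w^t,b,T)\in\cU$ for $0\leq t\leq1$ and no other wall form vanishes at any $h^t$. By \autoref{thm:known} and \autoref{lem:lift}, $\sL(t)=\sL(w^t,b)$ is continuous and piecewise polynomial. At all but finitely many times, \autoref{prop:second-variation} applies.

At an exceptional time $t\in(0,1)$, take $\xi\in\cE$. \autoref{thm:midpoint} and \autoref{lem:lift} imply
\[
  \ip{(\sL'(t^+)-\sL'(t^-))\xi}{\xi}
  =\lim_{\varepsilon\to0^+}\frac{\ip{(\sL(t+\varepsilon)+\sL(t-\varepsilon)-2\sL(t))\xi}{\xi}}{\varepsilon}\leq0.
\]
Thus \autoref{lem:matrix}, with $\gamma=1/(d-1)$, gives the required concavity along the segment. If $(w^0,b)$ is not regular, approximate it by regular pairs and keep $w^1$ fixed. Admissibility is an open condition and $\sL$ is continuous, so the concavity inequality passes to the limit.

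Next, let $\rho$ be the indicator of a convex body, and approximate the body by polytopes in the Hausdorff metric. Their indicators converge to $\rho$ outside the boundary of the body. \autoref{lem:approximation}, applied at $w^0$, $w^t$, and $w^1$, proves the second assertion.

Finally, let $d\geq1$ and let $\rho$ be any log-concave density. Multiplying $\rho$ by a constant multiplies $\kappa_\cY$ by a constant. We may therefore write $\rho=e^{-\psi}$ with $\psi:\R^d\to[0,\infty]$ convex, lower semicontinuous, and coercive. For large integers $q$, the set
\[
  \Omega_q=\{(x,x')\in\R^d\times\R^q:2\|x'\|_\infty\leq1-\psi(x)/q\}
\]
is a convex body. The marginal of its indicator on $\R^d$ is
\[
  \rho_q=(1-\psi/q)_+^q\leq\rho,
\]
and $\rho_q\to\rho$ pointwise. For the sites $(y_i,0)\in\R^{d+q}$, the cells are $C_i(w)\times\R^q$. By Fubini's theorem, $\Omega_q$ and $\rho_q$ have the same masses and the same Laplacian. The second assertion, in dimension $d+q$, shows that the conductance $\kappa_\cY$ of $\rho_q$ has a concave positive power. Hence it is log-concave on $\cW_{\rho_q}$. Another application of \autoref{lem:approximation} completes the proof.
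\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
A pointwise minimum of concave functions is concave. Both concavity statements therefore follow from \eqref{eq:minimum} and \autoref{thm:subspace}, together with \eqref{eq:tree-polynomial} for $\tau$.

To check the exponent, take the cone $\{(x_1,x')\in\R\times\R^{d-1}:\abs{x'}\leq x_1\leq1\}$ and
\[
  y_i=i\,\mathbf{e}_1,\quad w_i=\frac{i(i+1)}{2(m+1)}\quad(i\in I).
\]
For $0<t\leq1$, the interfaces of $tw$ are the sections at $x_1=ti/(m+1)$, $1\leq i\leq m$. Hence $\sL(tw)=t^{d-1}\sL(w)$, and $\lambda_1\cdots\lambda_k$ is a positive multiple of $t^{k(d-1)}$. No power larger than $1/(k(d-1))$ is concave.
\end{proof}

\begin{corollary}\label{cor:resistance}
Let $\rho$ be a log-concave density. For $0\neq a\in\cE$, the function $\ip{\sR(w)a}{a}$ is log-convex on $\cW_\rho$. In particular, this holds for the effective resistance between any two cells. For every $s>0$, the function $\sum_{i=1}^m\lambda_i^{-s}$ is also log-convex.
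\end{corollary}

\begin{proof}
For the first assertion, take $\cY=\R a$ in \autoref{thm:subspace}. The effective resistances correspond to $a=\mathbf{e}_i-\mathbf{e}_j$.

Put $x_i(t)=-\log\lambda_i(w^t)$, a nonincreasing sequence in $i$. By \autoref{thm:main}, its partial sums are convex in $t$. Thus $x(t)$ is weakly majorized by $(1-t)x(0)+tx(1)$. Since $x\mapsto e^{sx}$ is increasing and convex, weak majorization and H\"older's inequality give
\[
  \sum_ie^{sx_i(t)}\leq\sum_ie^{s(1-t)x_i(0)+stx_i(1)}
  \leq\Bigl(\sum_ie^{sx_i(0)}\Bigr)^{1-t}\Bigl(\sum_ie^{sx_i(1)}\Bigr)^{t}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:examples}
It matters that the products in \autoref{thm:main} start at the bottom of the spectrum. Let $d=1$, $\rho(x)=e^{-\abs{x}}$, $(y_0,y_1,y_2)=(0,1,2)$, and $w=(0,t-1,2t)$ with $\abs{t}<1$. Then $c_{01}=e^{t-1}$, $c_{12}=e^{-t-1}$, and $c_{02}=0$. Consequently,
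\[
  \lambda_1\lambda_2=3e^{-2},\quad\lambda_1+\lambda_2=4e^{-1}\cosh t.
\]
Both $\tr\sL$ and $\lambda_2$ have a strict minimum at $t=0$.
\end{remark}

\section{Order statistics and equilibrium prices}
\label{sec:order-statistics}

In this last section, $\rho$ is a log-concave probability density and $\nu$ is as in \autoref{thm:order-statistics}. We describe $p$ by a spanning tree of ties and compute its density. \autoref{thm:main} then applies to the one factor of this density that Pr\'ekopa's theorem does not cover. We identify $\R^m$ with $\{w\in\R^I:w_0=0\}$.

\subsection{Tree certificates}

\begin{definition}[Certificate]
A \emph{certificate} consists of an assignment $\sigma\in\mathfrak{S}(\nu)$, a spanning tree on $I$, and a marked index $b_i\in\sigma^{-1}(i)$ for each $i\geq1$. Let $\pi(i)$ be the neighbor of $i$ on the tree path to $0$. The \emph{potential} of the certificate is the unique solution $w$ of
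\begin{equation}\label{eq:potential}
  w_0=0,\quad w_i-w_{\pi(i)}=\ip{X_{b_i}}{y_i-y_{\pi(i)}}\quad(1\leq i\leq m).
\end{equation}
The certificate is \emph{valid} if $X_b\in C_{\sigma(b)}(w)$ for every $b$.
\end{definition}

\begin{lemma}\label{lem:certificate}
Every sample has a valid certificate, and the potential of every valid certificate equals $p$. Almost surely, the valid certificate is unique.
\end{lemma}

\begin{proof}
Let $\sigma$ attain $W(\nu)$. By linear programming duality, there is a $w$ with $w_0=0$ and $X_b\in C_{\sigma(b)}(w)$ for every $b$. These conditions read
\begin{equation}\label{eq:dual-feasible}
  w_i-w_j\leq\ip{X_b}{y_i-y_j}\quad(b\in\sigma^{-1}(i),\ j\neq i).
\end{equation}
Taking $j=0$ bounds every $w_i$ from above. We can therefore choose a solution that maximizes $\sum_iw_i$. Draw an arc from $i$ to $j$ if equality holds in \eqref{eq:dual-feasible} for some $b\in\sigma^{-1}(i)$. No arc leaves the set of vertices that cannot reach $0$. If this set were nonempty, we could increase $w$ slightly on it and preserve \eqref{eq:dual-feasible}. Hence every vertex reaches $0$. A spanning tree of arcs directed toward $0$ yields a valid certificate.

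Now take any valid certificate, with potential $w$. For all capacities $\nu'$ with sum $M$ and all $\sigma'\in\mathfrak{S}(\nu')$,
\[
  \sum_b\ip{X_b}{y_{\sigma'(b)}}\leq\sum_b\max_{j\in I}\ell_j(X_b)+\ip{\nu'}{w},
\]
with equality when $X_b\in C_{\sigma'(b)}(w)$ for every $b$. Equality holds for $\sigma$. By \eqref{eq:potential}, it also holds after reassigning $b_l$ to $\pi(l)$ for every $l\neq0$ on the tree path from $i$ to $0$. The new assignment has capacities $\nu-\mathbf{e}_i+\mathbf{e}_0$. Subtracting the two optimal values gives $p_i=w_i$.

For uniqueness, call $(b,\{i,j\})$ a \emph{tie} of $w$ if $X_b\in H_{ij}(w)$. Fix a certificate. By \eqref{eq:potential}, $w_i-w_j$ is a sum of nonzero linear forms in distinct marked points, one for each edge of the tree path from $i$ to $j$. The equation
\[
  \ip{X_b}{y_i-y_j}=w_i-w_j
\]
is thus a nontrivial linear condition on the sample, unless $(b,\{i,j\})$ is one of the $m$ pairs $(b_l,\{l,\pi(l)\})$. Almost surely, the potential of every certificate has exactly these $m$ ties.

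All valid certificates have potential $p$. The ties of $p$ determine the tree, the marked indices, and the values of $\sigma$ on them. Every unmarked point belongs to only one cell, which determines the rest of $\sigma$.
\end{proof}

\subsection{The density of the dual solution}

We use the sum over trees in \eqref{eq:tree-polynomial} to define $\tau(w)$ for every $w$.

\begin{proposition}\label{prop:density}
With the convention $0^0=1$, the vector $p$ has density
\begin{equation}\label{eq:density}
  w\mapsto\frac{M!}{\nu_0!\prod_{i=1}^m(\nu_i-1)!}\;\tau(w)\,\mu_0(w)^{\nu_0}\prod_{i=1}^m\mu_i(w)^{\nu_i-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a certificate. Its potential $w$ depends only on the marked points. Given these points, the probability that all unmarked points lie in their assigned cells is
\[
  \mu_0(w)^{\nu_0}\prod_{i=1}^m\mu_i(w)^{\nu_i-1}.
\]
For each $i\geq1$, disintegrate the law of $X_{b_i}$ along the level sets of $t_i=\ip{X_{b_i}}{y_i-y_{\pi(i)}}$. This contributes the factor $\abs{y_i-y_{\pi(i)}}^{-1}$. The change of variables $t_i=w_i-w_{\pi(i)}$ is triangular with determinant one, after the vertices are ordered by distance from $0$. On the level set, the condition $X_{b_i}\in C_i(w)$ means $X_{b_i}\in C_i(w)\cap C_{\pi(i)}(w)$. Integration over the marked points therefore contributes $\prod_{i\geq1}c_{i\pi(i)}(w)$.

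For a fixed tree, there are $M!/(\nu_0!\prod_{i\geq1}(\nu_i-1)!)$ choices of the assignment and the marked indices. Sum over all certificates and apply \autoref{lem:certificate}.
\end{proof}

\begin{proof}[Proof of \autoref{thm:order-statistics}]
We first show that $\tau=0$ almost everywhere outside $\cW_\rho$. Discard the null set of $w$ for which some $H_{ij}(w)$ supports the closure of $\Omega^\circ$, or $H_{ij}(w)=H_{il}(w)$ for some distinct $i,j,l$. For any remaining $w$, suppose that $c_{ij}(w)>0$. Then $H_{ij}(w)$ meets $\Omega^\circ$, and $C_i\cap C_j$ contains a point of $\Omega^\circ$ that lies on no $H_{il}(w)$ with $l\notin\{i,j\}$. Near this point, $\ell_i$ is the strict maximum on one side of $H_{ij}(w)$. Hence $\mu_i(w)>0$. If $\tau(w)>0$, this applies to every $i\in I$, so $w\in\cW_\rho$.

The set $\{(x,w):x\in C_i(w)\}$ is convex. By Pr\'ekopa's theorem, every $\mu_i$ is log-concave. By \autoref{thm:main}, $\tau$ is log-concave on the convex set $\cW_\rho$. The density \eqref{eq:density} therefore agrees almost everywhere with a log-concave function.
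\end{proof}

Consider now a market with $m$ goods, $\nu_i\geq1$ copies of good $i$, and $M\geq\sum_{i\geq1}\nu_i$ buyers who each want at most one item. Buyer $b$ values the goods by the coordinates of $X_b\in[0,\infty)^m$. This is the case $d=m$, $y_0=0$, and $y_i=\mathbf{e}_i$, with $\nu_0$ buyers left unserved. The Walrasian price vectors form a lattice \cite{SS71}, and its largest element is $p$. If $\nu_0\geq1$, the smallest Walrasian price of good $i$ is
\[
  W(\nu+\mathbf{e}_i-\mathbf{e}_0)-W(\nu),
\]
and this is its price in the Vickrey--Clarke--Groves auction; see \cite{Leo83,GS99}.

\begin{corollary}\label{cor:prices}
Suppose that the valuation vectors are independent and have a common log-concave density on $[0,\infty)^m$. Then the largest Walrasian price vector and the revenue at these prices have log-concave densities. If $\nu_0\geq1$, the Vickrey--Clarke--Groves price of each good also has a log-concave density.
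\end{corollary}

\begin{proof}
Apply \autoref{thm:order-statistics}. The revenue $\sum_{i\geq1}\nu_ip_i$ is a nonzero linear image of $p$. The Vickrey--Clarke--Groves price of good $i$ is the $i$th coordinate of the vector $p$ for the capacities $\nu+\mathbf{e}_i-\mathbf{e}_0$. Linear images preserve log-concavity by Pr\'ekopa's theorem.
\end{proof}

\begin{remark}
The buyers must have a common distribution, even when there is only one good. The maximum of independent uniform variables on $[0,3]$ and $[1,2]$ has a density that jumps down to the positive value $1/3$ at the interior point $2$ of its support. This density is not log-concave.
\end{remark}

\section*{AI disclosure}
This paper was written by an AI system.

\end{document}
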